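\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\KK{\mathcal K}
\def\TT{\mathcal T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\title[The star threshold for three families]{The exact star threshold for 3-wise and 3-cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $t\geq 2$ and $p\leq 2/(\sqrt{4t+9}-1)$. We show that the product of the $p$-biased measures of three cross $t$-intersecting families is at most $p^{3t}$, and we find all cases of equality. The range of $p$ cannot be enlarged. For three equal families this proves a conjecture of Tokushige, including the cases $t=2,3$, in which the threshold exceeds $\frac12$. We also show that his strong stability conjecture is true precisely when $p\leq\frac12$.
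\end{abstract}

\section{Introduction}
Let $n\geq t\geq1$ be integers and $[n]=\{1,\ldots,n\}$. Families $\GG_1,\ldots,\GG_r\subset2^{[n]}$ are $r$-cross $t$-intersecting if $|G_1\cap\cdots\cap G_r|\geq t$ whenever $G_i\in\GG_i$ for all $i$. If they all equal $\GG$, then $\GG$ is $r$-wise $t$-intersecting. For $0<p<1$ put $q=1-p$ and
\[
\mu_p(\GG)=\sum_{G\in\GG}p^{|G|}q^{n-|G|}.
\]
We study the case $r=3$, where the natural examples are the Frankl families
\[
\FF_d^t=\{F\subset[n]:|F\cap[t+3d]|\geq t+2d\}.
\]
The star $\FF_0^t$ has measure $p^t$, and $\FF_1^t$ has larger measure exactly when $p$ exceeds
\[
p_0=p_0(t)=\frac2{\sqrt{4t+9}-1}.
\]
Tokushige \cite{T} proved that $p^t$ is the largest measure of a 3-wise $t$-intersecting family if $t\geq15$ and $p\leq p_0$, and he determined the extremal families. He conjectured the same for all $t\geq2$.

There has been much progress since then. Kupavskii and Shubin \cite{KS} proved that for all $r,t$ and $p\leq\frac12$ a Frankl family has the largest measure. Ma \cite{Ma} and Frankl, Wang, Yang and Zhang \cite{FWYZ} settled the case $p=\frac12$ together with the extremal families. As $p_0(4)=\frac12$, the result of \cite{KS} gives the conjectured inequality for $t\geq4$. However,
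\[
p_0(2)=0.640\ldots,\qquad p_0(3)=0.558\ldots,
\]
and the exchange arguments in these papers use $p\leq q$. For $t=2,3$ the results known to us go only slightly beyond $\frac12$. For example, Frankl and Tokushige \cite{FT} treated $t=2$ and $p<0.5018$; see also \cite[Theorem 1.3]{Ma}. For $r$-cross intersecting families with $t=1$, the sharp product bound is due to Chang, Liu and Liu \cite{CLL}.

Our main result covers the whole conjectured range, and it allows three different families. We write $\cong$ for equality up to a permutation of $[n]$.

\begin{thm}\label{thm1}
Let $t\geq2$ and $0<p\leq p_0$. If $\GG_1,\GG_2,\GG_3\subset2^{[n]}$ are $3$-cross $t$-intersecting, then
\[
\mu_p(\GG_1)\mu_p(\GG_2)\mu_p(\GG_3)\leq p^{3t}.
\]
Equality holds exactly when $\GG_1=\GG_2=\GG_3\cong\FF_0^t$, or when $p=p_0$ and $\GG_1=\GG_2=\GG_3\cong\FF_1^t$.
\end{thm}

\begin{cor}
For every $t\geq2$ and $0<p\leq p_0$, a $3$-wise $t$-intersecting family has measure at most $p^t$. The only extremal families are the copies of $\FF_0^t$ and, if $p=p_0$, the copies of $\FF_1^t$.
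\end{cor}

Tokushige \cite[Conjecture 1]{T} also proposed a strong form of stability for all $t\geq2$ and $p\leq p_0$. We determine when it holds.

\begin{thm}\label{thm2}
Let $t\geq2$ and $0<p\leq p_0$. The following statement is true if and only if $p\leq\frac12$. There is $\epsilon=\epsilon(p,t)>0$ such that, for all $n$, every $3$-wise $t$-intersecting $\GG\subset2^{[n]}$ with $\mu_p(\GG)>p^t-\epsilon$ lies in a copy of $\FF_0^t$, or $p=p_0$ and it lies in a copy of $\FF_1^t$.
\end{thm}

Thus that conjecture is true for $t\geq4$ and false for $t=2,3$. The case $p=\frac12$ of Theorem~\ref{thm2} is contained in \cite[Theorem 1.5]{Ma}.

For Theorem~\ref{thm1} we remove the last point of the ground set repeatedly. Each time, one of the three families keeps the sets missing that point, and the other two keep the sets containing it. Exchanges at the last point go back to Ahlswede and Khachatrian \cite{AK}; see also \cite{Filmus}. To pass $p=\frac12$ we follow the sum of the Gaussian quantiles of the three measures, and use it to choose the exceptional family. This idea is modelled on Borell's proof of the Ehrhard inequality \cite{Borell} and on its game version by van Handel \cite{vH}, although we use neither result. For $t\leq4$ the proof needs finitely many values of the normal distribution function. The resulting estimates are listed in the Appendix.

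We do not determine the maximum for $\max\{p_0,\frac12\}<p\leq\frac23$. A Frankl family is expected to be optimal there as well (see \cite{KS} for the history), and this remains open.

\section{Preliminaries}
We work with complements. Let $X\subset[n]$ contain each point independently with probability $q$, and put $\nu_p(\AA)=\PP(X\in\AA)$. A triple $(\AA_1,\AA_2,\AA_3)$ on $[n]$ is \emph{admissible} if $|A_1\cup A_2\cup A_3|\leq n-t$ for all $A_i\in\AA_i$. For $|S|=t+3d$ let
\[
\KK_d(S)=\{A:|A\cap S|\leq d\},\qquad\KK_d=\KK_d([t+3d]),
\]
where the ground set will be clear from the context. We abbreviate $(\KK,\KK,\KK)$ to $\KK^3$, and containment of triples is meant in each coordinate. We write $A+i$ and $A-i$ for adding and removing a point.

Write $A\preceq B$ if $|A\cap[j]|\leq|B\cap[j]|$ for all $j$. A nonempty family $\AA$ is \emph{closed} if $A\preceq B\in\AA$ implies $A\in\AA$. For $i<j$, the shift $\sigma_{ij}$ replaces each member $A$ with $A\cap\{i,j\}=\{i\}$ by $A-i+j$, unless that set is already a member. The following facts are standard \cite{F87}. Shifts preserve measures and down-sets. Applied to all three families at once, they preserve admissibility. Finitely many of them make three nonempty down-sets closed.

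The first lemma is \cite[Theorem 2.38]{Grimmett}. Its use for intersecting families is developed in \cite{EKL}.

\begin{lemma}\label{la1}
If $\AA$ is a down-set and $0<p\leq p'<1$, then $\nu_p(\AA)\leq\nu_{p'}(\AA)^{\log p/\log p'}$.
\end{lemma}

For a closed $\AA\subset2^{[n]}$ let
\[
\AA^+=\{A\subset[n-1]:A\in\AA\},\qquad\AA^-=\{A\subset[n-1]:A+n\in\AA\}.
\]
Let $a,a^+,a^-$ be the measures of $\AA,\AA^+,\AA^-$. Then $a^-\leq a^+$ and $a=qa^-+pa^+$.

Put $B_m(h)=\PP(|X\cap[m]|\leq h)$. Let $\Gamma_k$ be the polygonal path with vertices $(B_{k-1}(h-1),B_{k-1}(h))$, $h=-1,0,\ldots,k$. For $a\in[0,1]$ there is a unique point $P_k(a)=(\alpha^-,\alpha^+)$ on $\Gamma_k$ with $q\alpha^-+p\alpha^+=a$.

\begin{lemma}\label{la2}
If $\AA$ is closed and $2\leq k\leq n$, then $a^-\geq\alpha^-$ and $a^+\leq\alpha^+$.
\end{lemma}
\begin{proof}
Since $\AA$ is closed, $qa^-=\PP(X\in\AA,\,n\in X)\geq\PP(X\in\AA,\,j\in X)$ for every $j$. Hence $qa^-\geq\frac1k\EE\bigl[1_\AA(X)|X\cap[k]|\bigr]$.

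Among functions $f$ with values in $[0,1]$ and mean $a$, the expectation of $f(X)|X\cap[k]|$ is least for a function equal to $1$, $\theta$, $0$ according as $|X\cap[k]|$ is at most $h$, equal to $h+1$, or larger, with suitable $h$ and $\theta$. This $f$ is symmetric in $[k]$, and its conditional means given $k\in X$ and $k\notin X$ are $\alpha^-$ and $\alpha^+$. So $\frac1k\EE[f(X)|X\cap[k]|]=q\alpha^-$. This proves the first inequality, and the second is equivalent to it.
\end{proof}

Let $\Phi$ be the standard normal distribution function. For real $z$ and $s\geq0$ define $U=U(z,s)$ by
\[
p\,\Phi(U)+q\,\Phi(U-s)=\Phi(z).
\]
This function increases in both variables, and $U(z,0)=z$.

\begin{lemma}\label{la3}
Let $p\geq\frac12$ and $z<0$. Then $U(z,\cdot)$ is concave. Suppose moreover that
\begin{equation}\label{range}
u\bigl(2.88+2z-(\tfrac32-2q)u\bigr)\leq3\log(p/q)\qquad(0\leq u\leq s).
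\end{equation}
If $z_1+z_2+z_3\geq3z$ and $U(z_i,s)\leq2.88$ for each $i$, then $\sum_iU(z_i,s)\geq3U(z,s)$.
\end{lemma}
\begin{proof}
Let $\theta_0=\log(p/q)\geq0$ and
\[
L(\theta)=\frac{qe^\theta}{p+qe^\theta}=\frac12\Bigl(1+\tanh\frac{\theta-\theta_0}2\Bigr).
\]
By implicit differentiation, $V(u)=U(z,u)$ satisfies $V'=L(\theta)$, where $\theta=u(V-u/2)$. As long as $V-u/2<0$ we have $V'\leq q\leq\frac12$. So $V-u/2$ is negative and nonincreasing for all $u\geq0$, and $V\leq z+qu$. It follows that $\theta$ is nonpositive and decreasing, and $V$ is concave.

Next we show that for $w\geq0$ the tangent to $\tanh$ at $-w$ lies below the graph on $(-\infty,2w]$. On $(-\infty,0]$ this follows from convexity. On $[0,2w]$ the graph is concave, so only the point $2w$ needs checking. With $\tau=\tanh w$ we have $w\leq\tau+\tau^3/(3(1-\tau^2))$, and therefore
\[
\tanh2w+\tanh w=\frac{2\tau}{1+\tau^2}+\tau\geq3\tau-2\tau^3\geq3w(1-\tau^2),
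\]
as required. In terms of $L$, this says that
\[
L(\theta')\geq L(\theta)+L'(\theta)(\theta'-\theta)\quad\text{if }\theta\leq\theta_0\text{ and }\theta'+2\theta\leq3\theta_0.
\]

Put $V_i(u)=U(z_i,u)$ and $\theta_i=u(V_i-u/2)$, so that $V_i'=L(\theta_i)$. For $u\leq s$ we have $V_i\leq2.88$, and \eqref{range} gives $\theta_i+2\theta\leq3\theta_0$. Thus $E=V_1+V_2+V_3-3V$ satisfies $E'\geq L'(\theta)uE$ on $[0,s]$. Since $E(0)\geq0$, we get $E(s)\geq0$.
\end{proof}

Now we describe the triples on $t+3$ points. For $p=p_0$ put $x=q/p$ and $y=1+x=1/p$. Then
\[
x^2+3x=t,\qquad W:=y^3=1+(t+3)x.
\]
The \emph{weight} of $\AA\subset2^{[t+3]}$ is $\sum_{A\in\AA}x^{|A|}=\nu_p(\AA)/p^{t+3}$. Both $\KK_0$ and $\KK_1$ have weight $W$. Let $N_m(h)=\sum_{i\leq h}\binom mix^i$.

\begin{lemma}\label{la4}
Let $p=p_0$. Suppose that a closed admissible triple on $[t+3]$ lies in neither $\KK_0^3$ nor $\KK_1^3$. Then its weights, in some order, are bounded by one of the following rows.
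\[
\begin{array}{clll}
\mathrm{(a)}&y^2&y^2&y^2N_{t+1}(1)\\
\mathrm{(b)}&y&yN_{t+2}(1)&yN_{t+2}(1)\\
\mathrm{(c)}&y&y&yN_{t+2}(2)\\
\mathrm{(d)}&1&W&N_{t+3}(2)\\
\mathrm{(e)}&1&1&N_{t+3}(3)\\
\mathrm{(f)}&1+2x&W+x^2&W+x^2\\
\mathrm{(g)}&1&W+3x^2&W+(2t+3)x^2\\
\mathrm{(h)}&1&1+3x+x^2&N_{t+3}(2)+(t+1)x^3\\
\mathrm{(i)}&y&W&y(W-x+x^2)\\
\mathrm{(j)}&1+3x&1+3x+x^2&W+tx
\end{array}
\]
\end{lemma}
\begin{proof}
Call the families $\AA,\BB,\CC$. Let the digits $0,1,2,3$ stand for the points $t,t+1,t+2,t+3$, and write sets as words. By admissibility, $0123$ cannot be split into three possibly empty parts, one from each family.

A closed family omitting $A$ omits every $B\succeq A$. This gives the following upper bounds for its weight.
\[
\begin{array}{ll|ll|ll}
3&1&23&W&01&y^2N_{t+1}(1)\\
2&y&13&W+x^2&123&N_{t+3}(2)\\
1&y^2&12&yN_{t+2}(1)&013&N_{t+3}(2)+(t+1)x^3\\
0&W&03&W+tx&012&yN_{t+2}(2)\\
&&02&y(W-x+x^2)&0123&N_{t+3}(3)
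\end{array}
\]
Omitting the pairs of words $\{1,23\}$, $\{0,23\}$, $\{0,13\}$, $\{03,123\}$, $\{01,123\}$ gives the bounds $1+2x$, $1+3x$, $1+3x+x^2$, $W+3x^2$, $W+(2t+3)x^2$, respectively. Since the triple does not lie in $\KK_0^3$, we may assume that $0\in\AA$.

First suppose that another family, say $\BB$, contains $0$. Then $23\notin\CC$. If $1\in\CC$, then all three families omit $23$ and lie in $\KK_1$, which is excluded. If $1\notin\CC$ and $2\in\CC$, then $\AA,\BB$ omit $13$, giving (f). If $2\notin\CC$ and $3\in\CC$, they omit $12$, giving (b).

There remains $\CC=\{\emptyset\}$, in which case $\AA,\BB$ omit $123$. If one of them contains $01$, the other omits $23$, giving (d). If both contain $03$, both omit $12$, giving (b). Otherwise both omit $01$ and one omits $03$, giving (g).

Next suppose that $\BB,\CC$ omit $1$. If $01\notin\AA$, we get (a), so let $01\in\AA$. If one of $\BB,\CC$ contains $2$, then the other is $\{\emptyset\}$ and $013\notin\AA$, giving (h). If neither contains $2$ but one contains $3$, then $012\notin\AA$, giving (c). Otherwise we get (e).

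Finally suppose that $\BB,\CC$ omit $0$ and that $1\in\BB$. Then $23\notin\CC$ and $023\notin\AA$, so also $013\notin\AA$. If $02\in\AA$, then $\CC=\{\emptyset\}$ and $13\notin\BB$, giving (h). If $02\notin\AA$ and $2\notin\CC$, we get (i). If $2\in\CC$, then $03\notin\AA$ and $13\notin\BB$, giving (j).
\end{proof}

The following is a version of \cite[Lemma 6]{T} for three families.

\begin{lemma}\label{la5}
If $\sigma_{ij}$ takes an admissible triple to $\KK_d(S)^3$, then the triple is $\KK_d(S')^3$ for some $S'$.
\end{lemma}
\begin{proof}
If $S$ contains both or neither of $i,j$, the shift changed nothing. Otherwise $i\in S$ and $j\notin S$, because the image is fixed by $\sigma_{ij}$. Consider the sets $E\subset[n]\setminus\{i,j\}$ with $|E\cap S|=d$. Each original family contains exactly one of $E+i$ and $E+j$ for every such $E$, and it agrees with $\KK_d(S)$ on all other sets.

Suppose that one family contains $E+i$ and another contains $E'+j$, where $E\cap E'\cap S=\emptyset$. Take a $d$-set $E''\subset S-i$ avoiding $E\cup E'$. The third family contains $E''\cup([n]\setminus(S+j))$, and these three sets cover $n-t+1$ points, which is impossible.

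So two different families make the same choice between $i$ and $j$ on sets that are disjoint within $S$. Since $|S-i|\geq3d$, any two choices can be compared in this way with a common third one. Thus all choices agree, and $S'$ is $S$ or $S-i+j$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
Until the end of the proof of Proposition~\ref{prop}, let $p=p_0$ and $M=p^t$. Define
\[
\psi(a)=\begin{cases}\Phi^{-1}(0.998\,a)&\text{if }t\leq4,\\ \log a&\text{if }t\geq5,\end{cases}
\]
with $\psi(0)=-\infty$, and let $z_*=\psi(M)$. The factor $0.998$ ensures that $\psi<2.88$. The \emph{deficit} of a triple $\TT=(\AA_1,\AA_2,\AA_3)$ with measures $a_1,a_2,a_3$ is
\[
D(\TT)=3z_*-\psi(a_1)-\psi(a_2)-\psi(a_3).
\]

\begin{prop}\label{prop}
Let $n\geq t+3$. If $\TT$ is a closed admissible triple on $[n]$ with $D(\TT)\leq0$, then $\TT$ is $\KK_0^3$ or $\KK_1^3$.
\end{prop}

\begin{proof}
Put $s_i=\psi(a_i^+)-\psi(a_i^-)\in[0,\infty]$, and choose $j$ for which $s=s_j$ is least. The \emph{child} $\TT'$ consists of $\AA_j^-$ and of $\AA_i^+$ for $i\neq j$. It is admissible on $[n-1]$, because the point $n$ is covered by the set from $\AA_j$. In all our uses $s$ is finite, so $\TT'$ is closed and
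\begin{equation}\label{child}
D(\TT')=3z_*+s-\sum_i\psi(a_i^+).
\end{equation}

\begin{claim}\label{gauss}
Let $t\leq4$, and take the parameters $k,a_0,\bar s,z,z'$ from a row of Table~\ref{tab2} for this $t$. If $n\geq k$ and $D(\TT)\leq3(z_*-z)$, then $D(\TT')\leq3(z_*-z')$. The inequality is strict if $s>0$.
\end{claim}
\begin{proof}
Call $\psi(\alpha^+)-\psi(\alpha^-)$ the width of a point $(\alpha^-,\alpha^+)$. The function $v\mapsto\Phi(\Phi^{-1}(v)+\bar s)$ is concave, since its derivative $\exp(-\bar s\Phi^{-1}(v)-\bar s^2/2)$ decreases. Hence the points of width at most $\bar s$ form a convex set. By Claim~\ref{app4}, this set contains $P_k(a_0)$ and all later vertices of $\Gamma_k$. So it contains $P_k(a)$ for all $a\geq a_0$. The largest $a_i$ satisfies $\psi(a_i)\geq z\geq\psi(a_0)$, and Lemma~\ref{la2} gives $s\leq\bar s$.

Put $z_i=\psi(a_i)$. Then $p\,\Phi(\psi(a_i^+))+q\,\Phi(\psi(a_i^+)-s_i)=\Phi(z_i)$. As $s_i\geq s$, we get $U(z_i,s)\leq\psi(a_i^+)<2.88$. By Claim~\ref{app4}, condition \eqref{range} holds and $U(z,\bar s)-\bar s/3>z'$. Now Lemma~\ref{la3} yields
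\begin{equation}\label{gain}
\frac13\Bigl(\sum_i\psi(a_i^+)-s\Bigr)\geq U(z,s)-\frac s3
\geq\Bigl(1-\frac s{\bar s}\Bigr)z+\frac s{\bar s}\Bigl(U(z,\bar s)-\frac{\bar s}3\Bigr).
\end{equation}
Since $z\geq z'$, the claim follows from \eqref{child}.
\end{proof}

\begin{claim}\label{logstep}
Let $t\geq5$, $n\geq t+4$ and $D(\TT)\leq0$. Then $D(\TT')\leq0$, with strict inequality if $s>0$.
\end{claim}
\begin{proof}
The point $P_{t+4}(M)$ lies on the edge from $p^{t+3}(1,W)$ to $p^{t+3}(W,N_{t+3}(2))$, at a fraction $2/(t+4)$ of its length. Thus it equals $p^{t+3}(1+\kappa x,\,W(1+\lambda x))$, where
\begin{equation}\label{kl}
\kappa=\frac{2(t+3)}{t+4},\qquad\lambda=\frac{t+2}{t+4}\cdot\frac{W-1}W.
\end{equation}
Let $e^{\bar s}$ be the ratio of its second coordinate to its first. This ratio is nonincreasing along $\Gamma_{t+4}$, because $B_{t+3}(h)$ is log-concave in $h$. Some $a_i$ is at least $M$, so Lemma~\ref{la2} gives $s\leq\bar s$.

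Since $a_i\leq(p+qe^{-s})a_i^+$ for each $i$, we have
\begin{equation}\label{gainlog}
D(\TT)-D(\TT')\geq2s-3\log(pe^s+q).
\end{equation}
The right side is concave in $s$ and vanishes at $0$. At $\bar s$ it equals the logarithm of $(1+\lambda x)^2(1+\kappa x)/W$, which is positive by Claim~\ref{app2}.
\end{proof}

If $s=0$, then \eqref{child} gives $D(\TT')\leq D(\TT)$, with equality only if $\AA_i^+=\AA_i^-$ for all $i$.

Starting from $\TT_n=\TT$, take children $\TT_{n-1},\ldots,\TT_{t+3}$, and write $D_m=D(\TT_m)$.

Let $t\geq3$. By Claims~\ref{gauss} and \ref{logstep}, all $D_m$ are at most $0$. Moreover, $D_{m-1}=0$ implies that $\TT_m$ does not depend on the point $m$. By Lemma~\ref{la4} and Claims~\ref{app1} and \ref{app3}, the triple $\TT_{t+3}$ lies in $\KK^3$ for some $\KK\in\{\KK_0,\KK_1\}$. Since $D_{t+3}\leq0$, it equals $\KK^3$, and $D_{t+3}=0$. Going back up, we get $\TT=\KK^3$.

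Now let $t=2$. By adding points on which the families do not depend, we may assume that $n\geq8$. Here the last three steps can increase the deficit. Claim~\ref{gauss}, with $z_*=-0.229405\ldots$, gives
\begin{equation}\label{budget}
D_m\leq0\quad(m\geq8),\qquad D_7<0.0054,\qquad D_6<0.0168,\qquad D_5<0.038.
\end{equation}
We show that these losses are too small to allow another triple.

\begin{claim}\label{proper}
No $\TT_m$ is properly contained in $\KK_0^3$ or $\KK_1^3$.
\end{claim}
\begin{proof}
Every member of $\KK_0$ or $\KK_1$ on $[m]$ has measure at least $p^2q^{m-2}$. On $(0,M]$ we have $\psi'\geq0.998/\Phi'(z_*)>2.56$. So proper containment gives $D_m\geq2.56\,p^2q^{m-2}$. This number is positive, and for $m=7,6,5$ it exceeds $0.0063$, $0.0175$, $0.048$, respectively. This contradicts \eqref{budget}.
\end{proof}

\begin{claim}\label{rigid}
Let $m\geq6$ and $\KK\in\{\KK_0,\KK_1\}$. If $\TT_{m-1}=\KK^3$, then $\TT_m=\KK^3$.
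\end{claim}
\begin{proof}
Write $\TT_m=(\AA_1,\AA_2,\AA_3)$ with $\AA_1^-=\AA_2^+=\AA_3^+=\KK$. Then $\AA_2,\AA_3\subset\KK$. By Claim~\ref{proper} and \eqref{budget}, it suffices to show that $\AA_1\not\subset\KK$ implies $D_m>0.03$.

Let $\KK=\KK_d$. A member of $\AA_1\setminus\KK$ avoids $m$. It has exactly $d+1$ points in $[2+3d]$, since any one of them can be moved to $m$.

If $d=0$, then $\{2\}\in\AA_1$, and both $\AA_2$ and $\AA_3$ contain $\{3,\ldots,m-1\}$. By admissibility neither of them has a member containing $m$. Hence $a_2,a_3\leq p^3$ and $a_1\leq qp^2+p(1-q^2)=p^3+3p^2q$. These are the measures in row (a), so $D_m>0.04$ by Claim~\ref{app3}.

If $d=1$, let $\ell\geq1$ be the number of pairs $P\subset[5]$ in $\AA_1$, and put $w=p^4q^2$. Then $a_1\leq M+\ell w$. Take such a pair $P$ and distinct points $i,i'\in[5]\setminus P$. The set $\{i'\}\cup\{6,\ldots,m-1\}$ lies in both $\AA_2$ and $\AA_3$, so neither family contains $\{i,m\}$. Thus each $i\in[5]$ missed by one of the pairs removes measure $w$ from both families.

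There are at least three such points $i$, and there are five if $\ell\geq5$. So $(a_1,a_2,a_3)$ is bounded by
\begin{equation}\label{two}
(M+4w,\,M-3w,\,M-3w)\quad\text{or}\quad(M+10w,\,M-5w,\,M-5w).
\end{equation}
In both cases $D_m>0.034$ by Claim~\ref{app3}.
\end{proof}

By Lemma~\ref{la4}, Claim~\ref{app3} and \eqref{budget}, the triple $\TT_5$ lies in $\KK_0^3$ or $\KK_1^3$. By Claim~\ref{proper} it is one of these two triples. Repeated use of Claim~\ref{rigid} shows that $\TT$ is the same triple. This proves the proposition.
\end{proof}

We now deduce Theorem~\ref{thm1}. Take an admissible triple whose product of measures is at least $p^{3t}$. We may add points on which the families do not depend, so that $n\geq t+3$. Replace the families by the down-sets they generate. By Lemma~\ref{la1}, the product of their $\nu_{p_0}$-measures is at least $p_0^{3t}$.

Since $\log\Phi$ is concave and increasing, $\log a$ is a concave increasing function of $\psi(a)$ for every $t$. So the deficit of these down-sets is at most $0$. Shift them until they are closed. By Proposition~\ref{prop} and Lemma~\ref{la5}, the down-sets were all equal to $\KK_d(S)$ for some $d\in\{0,1\}$, and $S$ contains none of the added points.

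Finally, $\nu_p(\KK_d(S))\leq p^t$, with strict inequality if $d=1$ and $p<p_0$. Therefore the original families were already equal to $\KK_d(S)$, their product is $p^{3t}$, and $d=0$ unless $p=p_0$. \qed

\section{Proof of Theorem~\ref{thm2}}
First let $p>\frac12$, and consider
\[
\GG=\bigl\{G\subset[n]:[t]\subset G,\ |G|\geq\tfrac{n+t+1}2\bigr\}\cup\bigl\{[n]\setminus\{1\}\bigr\}.
\]
Two members of the first kind share at least $t+1$ points, so $\GG$ is 3-wise $t$-intersecting. By the law of large numbers, $\mu_p(\GG)\to p^t$ as $n\to\infty$. For large $n$, any three points outside $[t]$ are all missed by some member, and the point $1$ is missed by another. So $\GG$ lies in no copy of $\FF_0^t$ or $\FF_1^t$, and the statement fails.

Now let $p\leq\frac12$. Below, $o(1)$ denotes a quantity tending to $0$ with $\epsilon$, uniformly in $n$. We may assume that the complements of the members of $\GG$ form a down-set and, as before, that $n\geq t+6$. Shift this down-set to a closed family $\AA$.

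\begin{claim}\label{near}
For some $\KK\in\{\KK_0,\KK_1\}$ we have $\nu_{p_0}(\AA\triangle\KK)=o(1)$.
\end{claim}
\begin{proof}
In this proof we use the bias $p_0$. By Lemma~\ref{la1} and Proposition~\ref{prop}, the triple $\AA^3$ has deficit $o(1)$. Take children until the ground set is $[t+6]$. All deficits are nonnegative by Proposition~\ref{prop}.

These steps use only Claim~\ref{logstep} and the first three rows of Table~\ref{tab2}, where $z=z'=z_*$. The numerical inequalities involved are strict. They therefore remain true, with a uniform margin, when $z_*$ is replaced by $z_*-D/3$ and $M$ by $\psi^{-1}(z_*-D/3)$, for all sufficiently small $D\geq0$. By \eqref{gain} and \eqref{gainlog} there is $c=c(t)>0$ such that each step lowers the deficit by some $g\geq cs$.

By \eqref{child}, $\sum_i(\psi(a_i^+)-\psi(a_i))=g+s$. Since $\psi'\geq1$, we get $a_i^+-a_i^-\leq(1+1/c)g/(1-p_0)$. This bounds the measure of the symmetric difference between $\AA_i$ and its replacement, viewed on the same ground set. The gains $g$ add up to $o(1)$, so the final families differ from $\AA$ in measure $o(1)$.

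The final triple has deficit $o(1)$, and there are only finitely many triples on $[t+6]$. By Proposition~\ref{prop}, for small $\epsilon$ it is $\KK_0^3$ or $\KK_1^3$.
\end{proof}

Let $\KK=\KK_d$. For each $T\subset[t+3d]$ with $|T|>d$, the sets $Y\subset[n]\setminus[t+3d]$ with $T\cup Y\in\AA$ form a down-set. Its $\nu_{p_0}$-measure is $o(1)$, and hence so is its $\nu_p$-measure. Thus $\nu_p(\AA\setminus\KK)=o(1)$. As $\nu_p(\AA)>p^t-\epsilon$, we conclude that $\nu_p(\KK\setminus\AA)=o(1)$, and that $d=0$ unless $p=p_0$.

Since $q\geq\frac12$, two $q$-random subsets $Y,Y'$ of any set can be coupled so that their union is the whole set. Apply this to $[n]\setminus[t+3d]$. Suppose that a member of $\AA$ has $d+1$ points in $[t+3d]$, and choose disjoint $d$-sets $E,E'\subset[t+3d]$ avoiding those points. With probability $1-o(1)$, both $E\cup Y$ and $E'\cup Y'$ belong to $\AA$. The three sets then cover at least $n-t+1$ points, a contradiction. Hence $\AA\subset\KK$.

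It remains to undo the shifts. For this we adapt the argument of \cite[Lemma 3.2]{Ma}.

\begin{claim}
Let $\BB$ be a down-set such that $\BB^3$ is admissible and $\nu_p(\BB)>p^t-\epsilon$. If $\sigma_{ij}(\BB)\subset\KK_d(S)$ and $\epsilon$ is small, then $\BB\subset\KK_d(S')$ for some $S'$.
\end{claim}
\begin{proof}
Suppose not. Then $i\in S$, $j\notin S$ and $\BB\subset\KK_d(S)\cup\KK_d(S-i+j)$. As $\BB$ lies in neither of these two families, it contains $E_1+i$ and $E_2+j$ for some $d$-sets $E_1,E_2\subset S-i$. Choose a $d$-set $E\subset S-i$ avoiding $E_1\cup E_2$. For $h=1,2$ choose a $d$-set $E_h'\subset S-i$ avoiding $E\cup E_h$.

Couple $Y,Y'$ as above on $[n]\setminus(S+j)$. We have $\nu_p(\KK_d(S)\setminus\sigma_{ij}(\BB))<\epsilon$. So with probability $1-o(1)$ the family $\BB$ contains $E_1'\cup Y'$, $E_2'\cup Y'$, and at least one of $(E+j)\cup Y$ and $(E+i)\cup Y$.

The set $(E+j)\cup Y$ covers $n-t+1$ points together with $E_1+i$ and $E_1'\cup Y'$. The set $(E+i)\cup Y$ does so together with $E_2+j$ and $E_2'\cup Y'$. Either case is a contradiction.
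\end{proof}

Shifts preserve the measure, so the same $\epsilon$ serves for all of them. Thus the original down-set lies in some $\KK_d(S)$. The set $S$ contains no added point, since otherwise the measure would be at most $p^{t+1}$. This proves Theorem~\ref{thm2}. \qed

\section{Appendix}
Throughout this section $p=p_0$.

\begin{claim}\label{app1}
If $t\geq5$, the product of the entries in each row of Lemma~\ref{la4} is less than $W^3$.
\end{claim}
\begin{proof}
Rows (a)--(e) follow from $N_m(h)\leq(1+mx)^h$ and $W=y^3=1+(t+3)x$. Since $W\geq3x$, we have $W+x^2\leq W(1+x/3)$. This settles (i), and also (f) because $(1+2x)(1+x/3)^2<y^3$. The product in (g) is at most $W^2(1+x)(1+2x)$.

In (h), the second entry is less than $W$. The third is at most $W+W^2/2+x^2W$, which is less than $W^2$ as $x>1$. In (j), the first entry is $W-tx$ and the second is less than $W$.
\end{proof}

\begin{claim}\label{app2}
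If $t\geq5$ and $\kappa,\lambda$ are given by \eqref{kl}, then $(1+\lambda x)^2(1+\kappa x)>W$.
\end{claim}
\begin{proof}
For $t\geq7$ we have $W>16$, so $\lambda>\frac34$ and $\kappa>\frac{16}9$. The left side then exceeds $1+\frac{59}{18}x+\frac{155}{48}x^2+x^3>(1+x)^3$. For $t=5$ the two sides are $10.558\ldots$ and $10.540\ldots$, and for $t=6$ they are $14.09\ldots$ and $13.35\ldots$.
\end{proof}

The last two claims are evaluations of $\psi(a)=\Phi^{-1}(0.998a)$ and $\Phi$ at explicit points. The basic constants are as follows.
\[
\begin{array}{c|ccc}
t&p&M&z_*\\ \hline
2&0.640388&0.410097&-0.229405\\
3&0.558258&0.173982&-0.93990\\
4&0.5&0.0625&-1.53514
\end{array}
\]

\begin{claim}\label{app3}
For $t\leq4$, the deficits of the rows of Lemma~\ref{la4} are at least the numbers in Table~\ref{tab1}. For $t=2$, the two triples in \eqref{two} have deficit greater than $0.034$.
\end{claim}
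\begin{proof}
Multiply each weight by $p^{t+3}$ and apply $\psi$. The closest cases are (a) and (b), whose values of $\psi$ are
\[
\begin{array}{c|c|c}
t&\mathrm{(a)}&\mathrm{(b)}\\ \hline
2&-0.6369,\ -0.6369,\ \phantom{-}0.5349&-0.9627,\ \phantom{-}0.1127,\ \phantom{-}0.1127\\
3&-1.2992,\ -1.2992,\ -0.2437&-1.6062,\ -0.6182,\ -0.6182\\
4&-1.8636,\ -1.8636,\ -0.8885&-2.1547,\ -1.2310,\ -1.2310
\end{array}
\]
For the triples in \eqref{two}, the values of $\psi$ are $(-0.0098,-0.4011,-0.4011)$ and $(0.32216,-0.52225,-0.52225)$.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|cccccccccc}
t&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(c)}&\mathrm{(d)}&\mathrm{(e)}&\mathrm{(f)}&\mathrm{(g)}&\mathrm{(h)}&\mathrm{(i)}&\mathrm{(j)}\\ \hline
2&0.050&0.049&0.14&0.11&0.24&0.34&0.14&0.15&0.25&0.25\\
3&0.022&0.022&0.12&0.10&0.23&0.33&0.19&0.18&0.24&0.30\\
4&0.010&0.011&0.10&0.09&0.23&0.33&0.22&0.20&0.23&0.33
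\end{array}
\]
\caption{Lower bounds for the deficits}\label{tab1}
\end{table}

\begin{claim}\label{app4}
Each row of Table~\ref{tab2} satisfies $z\geq z'$ and $z\geq\psi(a_0)$. The point $P_k(a_0)$ and all later vertices of $\Gamma_k$ have width less than $\bar s$. Moreover $U(z,\bar s)-\bar s/3>z'$, and \eqref{range} holds with $s=\bar s$.
\end{claim}
\begin{proof}
The first two inequalities are immediate, as $\psi(0.4)<-0.25$. In the table, $w_0$ is the width of $P_k(a_0)$, and $w_1$ is the largest width of a later vertex. Also
\[
Q=p\,\Phi(z'+\bar s/3)+q\,\Phi(z'-2\bar s/3).
\]
The last four columns are accurate to one unit in the last place. They show that $w_0,w_1<\bar s$ and $Q<\Phi(z)$. The latter inequality is equivalent to $U(z,\bar s)>z'+\bar s/3$.

It remains to check \eqref{range}. For $t=2$ and $u\leq0.9$, its left side is at most $u(2.422-0.78u)<1.55$, and its right side exceeds $1.73$. For $t=3$ the left side is at most $u(1.02-0.61u)<0.43$, and the right side exceeds $0.70$. For $t=4$ the left side is nonpositive and the right side is $0$.
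\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{cccccc|llll}
t&k&a_0&\bar s&z&z'&w_0&w_1&Q&\Phi(z)\\ \hline
4&8&M&0.85&z_*&z_*&0.762&0.815&0.0616&0.0624\\
3&7&M&0.85&z_*&z_*&0.807&0.840&0.1719&0.1736\\
2&9&M&0.73&z_*&z_*&0.704&0.722&0.40897&0.40928\\
2&8&M&0.80&z_*&-0.2312&0.7990&0.757&0.40919&0.40928\\
2&7&0.4&0.845&-0.2312&-0.235&0.804&0.8444&0.40847&0.40858\\
2&6&0.4&0.90&-0.235&-0.242&0.876&0.8983&0.40689&0.40710
\end{array}
\]
\caption{Parameters for Claim~\ref{gauss}}\label{tab2}
\end{table}

\end{document}
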